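\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{Constant Distance Potentials and the Linear Programming Bound for Spherical Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a finite set is a spherical $p$-design, then the sum of the $2p^{\text{th}}$ powers of the distances to its points is constant on every concentric sphere. Such a sum can also be constant on a sphere when the points lie at many different distances from the center. Khandhawit conjectured that this freedom never saves a point: the Fisher bound of Delsarte, Goethals and Seidel should remain valid, and only tight designs should attain it. In general dimension he proved this for $p=3$ and $p=5$.

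We prove the conjecture for every dimension and every $p$. More generally, each linear programming bound for spherical $p$-designs whose Gegenbauer coefficients are non-negative up to degree $p$ holds for points at arbitrary radii, and equality forces a common radius. In particular Yudin's bound holds in this setting. It also follows that the roots of $E_8$, the minimal vectors of the Leech lattice and the vertices of the 600-cell are each determined by their number together with the constancy of a single distance sum.
\end{abstract}

\section{Introduction}

Inscribe an equilateral triangle in the unit circle and let a point $x$ travel around the circle. The three distances from $x$ to the vertices keep changing, but their fourth powers always add up to $18$. Likewise, the tenth powers of the distances to the twelve vertices of a regular icosahedron have a constant sum on any sphere with the same center. The fixed points need not be equally far from that center. Take an octahedron with circumradius $r$ and the dual cube with circumradius $R$, both centered at the origin. As we will see in Example~\ref{cubeocta}, the tenth powers of the distances to these fourteen points have a constant sum on the unit sphere whenever
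\begin{equation}\label{radii}
9r^4(1+r^2)=8R^4(1+R^2),
\end{equation}
although neither polyhedron has this property alone. Since radii can be tuned to produce cancellation, one might hope that a clever choice of them would allow fewer than twelve points. This paper shows that the classical bounds for points on a sphere leave no room for such savings, in any dimension and for any even exponent.

Throughout, $d\geq 2$ and $p\geq 2$ are integers. By translating and scaling, we may take the sphere on which the sum is constant to be the unit sphere $S^{d-1}\subset\bbR^d$. A point at the origin only adds a constant, so we discard such points.

\begin{definition}
A non-empty list $a_1,\dots,a_N$ of non-zero points of $\bbR^d$, with repetitions allowed, is \emph{$p$-constant} if $\sum_{i=1}^N\vert x-a_i\vert^{2p}$ is constant for $x\in S^{d-1}$.
\end{definition}

Unit vectors form a \emph{spherical $p$-design} if every polynomial of degree at most $p$ has the same average over them as over $S^{d-1}$. When all the $a_i$ have the same length, they are $p$-constant exactly when their directions form such a design. In 1977 Delsarte, Goethals and Seidel \cite{DGS} introduced the linear programming method for designs and proved that a spherical $p$-design has at least $D(d,p)$ points, where
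\[
D(d,2e)=\binom{d+e-1}{e}+\binom{d+e-2}{e-1},\qquad D(d,2e+1)=2\binom{d+e-1}{e}.
\]
This is the \emph{Fisher bound}, and a design attaining it is \emph{tight}. Bannai and Damerell \cite{BD1,BD2} showed that for $d\geq3$ tight designs can only have strength $1$, $2$, $3$, $4$, $5$, $7$ or $11$. Bannai and Sloane \cite{BS} proved that the known tight designs of strength $7$ and $11$ in dimensions $8$, $23$ and $24$ are unique. Later, Yudin \cite{Yudin} found a test function which improves the Fisher bound for large $p$, and Andreev \cite{Andreev} showed that the 600-cell is an $11$-design of minimum size.

Less is known once the radii are allowed to differ. Nikolov and Rafailov \cite{NR1,NR2} studied sums of powered distances for regular polygons and polytopes, and conjectured characterizations of the regular polygon and of the cross-polytope. The planar characterization has since been proved for distinct points, and Shmalo has characterized the cross-polytope by the simultaneous constancy of three weighted sums; see \cite{Kh} for an account of these results. The work closest to ours is that of Khandhawit \cite{Kh}, who proposed the following.

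\begin{conj*}[{\cite[Conjecture 4.3]{Kh}}]
A $p$-constant list in $\bbR^d$ has at least $D(d,p)$ points. If it has exactly $D(d,p)$, then the points have a common length and their directions form a tight spherical $p$-design.
\end{conj*}

He proved this for $p=3$ and, with the help of exact computation, for $p=5$. He also singled out the equality case for $d=8$ and $p=7$, which would characterize the root system $E_8$, as a separate conjecture \cite[Conjecture 4.2]{Kh}.

The difficulty is that a point enters the equation for each harmonic degree with a different weight. Khandhawit handles this by attaching to each pair of points, in each degree, the average of a ratio of radial coefficients and its reciprocal. One must then check that the resulting function of two radii and an angle is non-negative, and in \cite{Kh} this is done separately for each of the two exponents. We keep his harmonic equations, his weights $\vert a_i\vert^p$ and his idea of summing over pairs, but we use a different radial factor. A maximum principle shows that one of the two ratios always preserves non-negativity. We average this ratio alone over the intermediate radii, against a measure chosen so that the harmonic equations still determine the sign of every term.

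Section~\ref{geg} reviews Gegenbauer polynomials. In Section~\ref{radial} we introduce the radial coefficients and prove the maximum principle, and in Section~\ref{kernels} we build the averaged kernels. Section~\ref{lp} proves the general bound and Section~\ref{apps} applies it. Our main results are as follows. Here $Q_\ell$ is the Gegenbauer polynomial of degree $\ell$ for $S^{d-1}$ with $Q_\ell(1)=1$, and $\sigma$ is the uniform probability measure on $S^{d-1}$.

\begin{restatable*}{thm}{generalbound}\label{main}
Let $F=\sum_\ell f_\ell Q_\ell$ be a polynomial which is non-negative on $[-1,1]$ and satisfies
\[
f_0>0,\qquad f_\ell\geq 0\ \text{ for }1\leq\ell\leq p,\qquad f_\ell\leq 0\ \text{ for }\ell>p.
\]
Then every $p$-constant list $a_1,\dots,a_N$ in $\bbR^d$ has $N\geq F(1)/f_0$. If equality holds, then the points are distinct, they have a common length, and their directions form a spherical $p$-design.
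\end{restatable*}

\begin{restatable*}{thm}{fisherbound}\label{fisher}
Khandhawit's conjecture holds for all $d\geq2$ and $p\geq 2$. That is, a $p$-constant list in $\bbR^d$ has at least $D(d,p)$ points, with equality if and only if it is a positive multiple of a tight spherical $p$-design.
\end{restatable*}

\begin{restatable*}{cor}{rigidity}\label{rigid}
For each row of the table below, a $p$-constant list in $\bbR^d$ has at least $N$ points. It has exactly $N$ if and only if it is the configuration named, up to scaling and orthogonal transformations.
\[
\begin{array}{r|r|r|l}
d&p&N&\text{configuration}\\\hline
4&11&120&\text{vertices of the 600-cell}\\
8&7&240&\text{roots of }E_8\\
23&7&4600&\text{the tight $7$-design in }\bbR^{23}\\
24&11&196560&\text{minimal vectors of the Leech lattice}
\end{array}
\]
\end{restatable*}

\begin{restatable*}{thm}{yudinbound}\label{yudin}
Let $\gamma$ be the largest zero of the derivative $Q_{p+1}'$ and let $\xi\in S^{d-1}$. Every $p$-constant list $a_1,\dots,a_N$ in $\bbR^d$ satisfies
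\[
N\geq\frac{1}{\sigma\left(\left\{x\in S^{d-1}:\ip{x}{\xi}\geq\gamma\right\}\right)}.
\]
\end{restatable*}

\section{Gegenbauer polynomials}\label{geg}

We collect the standard facts that we need; see \cite{DGS} or \cite[Chapter 9]{AAR}. Set
\[
\lambda_\ell=\ell(\ell+d-2),\qquad \cL=(1-t^2)\frac{\partial^2}{\partial t^2}-(d-1)t\frac{\partial}{\partial t},
\]
and note that $0=\lambda_0<\lambda_1<\lambda_2<\cdots$. The \emph{Gegenbauer polynomial} $Q_\ell$ is the polynomial of degree $\ell$ with $\cL Q_\ell=-\lambda_\ell Q_\ell$ and $Q_\ell(1)=1$. It has the parity of $\ell$, it has $\ell$ simple zeros in $(-1,1)$, and $\vert Q_\ell\vert\leq1$ on $[-1,1]$. For a unit vector $\xi$, the Laplacian $\Delta$ of the sphere acts on functions of $t=\ip{x}{\xi}$ as $\cL$. Thus $x\mapsto Q_\ell(\ip{x}{\xi})$ is a spherical harmonic of degree $\ell$.

Let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. These dimensions satisfy
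\begin{equation}\label{dims}
m_e+m_{e-2}+m_{e-4}+\cdots=\binom{d+e-1}{e}.
\end{equation}
By the addition formula, there is a map $\vy_\ell:S^{d-1}\rightarrow\bbR^{m_\ell}$ whose coordinates are a basis of that space and for which
\begin{equation}\label{addition}
\ip{\vy_\ell(\xi)}{\vy_\ell(\eta)}=Q_\ell(\ip{\xi}{\eta}).
\end{equation}
Unit vectors $\xi_1,\dots,\xi_N$ form a spherical $p$-design if and only if $\sum_i\vy_\ell(\xi_i)=0$ for $1\leq\ell\leq p$. We also have the orthogonality relation
\begin{equation}\label{orth}
\int Q_k(\ip{\xi}{x})\,Q_\ell(\ip{x}{\eta})\,d\sigma(x)=\frac{\delta_{k\ell}}{m_\ell}Q_\ell(\ip{\xi}{\eta}).
\end{equation}
In particular, the coefficient $f_0$ of $F=\sum_\ell f_\ell Q_\ell$ is the average of $F(\ip{x}{\xi})$ over the sphere.

\begin{thm}[Schoenberg \cite{Schoenberg}]\label{schoenberg}
A polynomial $F=\sum_\ell f_\ell Q_\ell$ has $f_\ell\geq0$ for all $\ell$ if and only if the matrix $\left[F(\ip{\xi_i}{\xi_j})\right]_{i,j}$ is positive semidefinite for every finite list of points $\xi_i\in S^{d-1}$.
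\end{thm}

An entrywise product of positive semidefinite matrices is positive semidefinite. Hence a product of polynomials with non-negative Gegenbauer coefficients again has non-negative Gegenbauer coefficients.

\section{Radial coefficients}\label{radial}

Write a non-zero point as $a=r\xi$ with $r>0$ and $\xi\in S^{d-1}$. For $x\in S^{d-1}$ we have
\begin{equation}\label{distance}
\vert x-a\vert^{2p}=(2r)^p\left(\tau-\ip{x}{\xi}\right)^p,\qquad\text{where }\ \tau=\frac{r+r^{-1}}{2}\geq1.
\end{equation}
We therefore want the Gegenbauer expansion of $(\tau-t)^p$. For every $\ell\geq0$ and $\tau\geq1$ define
\begin{equation}\label{Gdef}
G_\ell(\tau)=\sum_{j\geq0}c_{\ell,j}\,\tau^{p-\ell-2j},\qquad
c_{\ell,0}=1,\qquad
c_{\ell,j+1}=\frac{(p-\ell-2j)(p-\ell-2j-1)}{4(j+1)\left(j+\ell+\frac d2\right)}\,c_{\ell,j}.
\end{equation}
A product of two consecutive integers is never negative, so every $c_{\ell,j}$ is non-negative. If $\ell\leq p$ the series terminates and $G_\ell$ is a polynomial of degree $p-\ell$; in particular $G_p=1$. If $\ell>p$ then
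\[
\frac{c_{\ell,j+1}}{c_{\ell,j}}=1-\frac{p+\frac{d+1}{2}}{j}+O(j^{-2}),
\]
so $\sum_jc_{\ell,j}$ converges by Raabe's test. In all cases $G_\ell$ is positive and continuous on $[1,\infty)$, may be differentiated term by term on $(1,\infty)$, and satisfies $G_\ell(\tau)\sim\tau^{p-\ell}$ as $\tau\rightarrow\infty$. The functions with $\ell>p$ do not occur in the expansion of \eqref{distance}. We include them in order to use test polynomials of degree greater than $p$.

Consider the operator
\[
\cD=(\tau^2-1)\frac{\partial^2}{\partial\tau^2}-(2p+d-3)\tau\frac{\partial}{\partial\tau}+\lambda_p.
\]
For each integer $n\leq p$ we have
\begin{equation}\label{monomial}
\cD\tau^n=\lambda_{p-n}\tau^n-n(n-1)\tau^{n-2}.
\end{equation}
Since $\lambda_{\ell+2j+2}-\lambda_\ell=4(j+1)\left(j+\ell+\frac d2\right)$, the recurrence in \eqref{Gdef} says precisely that
\begin{equation}\label{ode}
\cD G_\ell=\lambda_\ell G_\ell\qquad\text{on }(1,\infty).
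\end{equation}

\subsection{The harmonic equations}

The equations in the next lemma appear in \cite[Section 1.2]{Kh}. We give a proof in order to identify their coefficients with the functions \eqref{Gdef}.

\begin{lem}\label{harmonic}
For $1\leq i\leq N$ let $a_i=r_i\xi_i$ with $r_i>0$ and $\xi_i\in S^{d-1}$, and put $\tau_i=\frac12(r_i+r_i^{-1})$. The list $a_1,\dots,a_N$ is $p$-constant if and only if
\begin{equation}\label{moments}
\sum_{i=1}^Nr_i^p\,G_\ell(\tau_i)\,\vy_\ell(\xi_i)=0\qquad\text{for }1\leq\ell\leq p.
\end{equation}
In particular, points of a common length are $p$-constant if and only if their directions form a spherical $p$-design.
\end{lem}

\begin{proof}
Write $(\tau-t)^p=\sum_{\ell=0}^pP_\ell(\tau)Q_\ell(t)$. The polynomial $Q_\ell$ occurs in the expansion of $t^\ell$ but not in that of any lower power of $t$, so $P_\ell$ has degree exactly $p-\ell$. Let $\kappa_\ell\neq0$ be its leading coefficient. With $\cD$ acting on $\tau$ and $\cL$ acting on $t$,
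\[
(\cD+\cL)(\tau-t)^p=p(\tau-t)^{p-1}\big[(p-1)(\tau+t)-(2p+d-3)\tau+(d-1)t\big]+\lambda_p(\tau-t)^p.
\]
The bracket equals $-(p+d-2)(\tau-t)$, so the right side is zero. Comparing coefficients of $Q_\ell$ gives $\cD P_\ell=\lambda_\ell P_\ell$. By \eqref{monomial}, a non-zero polynomial solution of this equation of degree $n\leq p$ has $\lambda_{p-n}=\lambda_\ell$, that is, $n=p-\ell$. Now $P_\ell-\kappa_\ell G_\ell$ is a solution of smaller degree, and hence $P_\ell=\kappa_\ell G_\ell$. Using \eqref{distance} and \eqref{addition}, we find
\[
\sum_i\vert x-a_i\vert^{2p}=2^p\sum_{\ell=0}^p\kappa_\ell\ip{\vy_\ell(x)}{\sum_ir_i^pG_\ell(\tau_i)\vy_\ell(\xi_i)}.
\]
The coordinates of $\vy_0,\dots,\vy_p$ are linearly independent functions on the sphere and $\vy_0$ is constant. The lemma follows.
\end{proof}

\begin{example}\label{cubeocta}
Return to the octahedron and cube of the introduction, with $d=3$ and $p=5$. In degrees $1$ to $5$, the only spherical harmonics invariant under the full symmetry group of the cube are the multiples of $x_1^4+x_2^4+x_3^4-\frac35$, which has degree four. This harmonic takes the value $\frac25$ at the six directions of the octahedron and $-\frac4{15}$ at the eight directions of the cube. Since $r^5G_4(\tau)=r^5\tau=\frac12r^4(1+r^2)$, the system \eqref{moments} reduces to the single equation \eqref{radii}.
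\end{example}

\subsection{A maximum principle}

We next show that multiplying the Gegenbauer coefficients of a polynomial by the ratios $G_\ell(\tau)/G_\ell(\tau_0)$ preserves non-negativity, provided that the larger argument is in the numerator. We use Hopf's maximum principle \cite[Theorem 3.5]{GT} in the following form. Suppose a $C^2$ function on a connected manifold solves a homogeneous linear elliptic equation of second order, with continuous coefficients and no term of order zero. If the function attains its minimum, then it is constant.

\begin{lem}\label{maxprinciple}
Let $F=\sum_\ell f_\ell Q_\ell$ be a polynomial which is non-negative on $[-1,1]$, and let $\tau\geq\tau_0\geq1$. Then
\[
\sum_\ell f_\ell\,\frac{G_\ell(\tau)}{G_\ell(\tau_0)}\,Q_\ell(t)\geq0\qquad\text{for }-1\leq t\leq1.
\]
\end{lem}

\begin{proof}
We may assume $F\neq0$, so that $f_0>0$. Fix $\tau_0$ and a unit vector $\xi$. On $[\tau_0,\infty)\times S^{d-1}$ define the continuous functions
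\[
W(\tau,x)=\sum_\ell f_\ell\,\frac{G_\ell(\tau)}{G_\ell(\tau_0)}\,Q_\ell(\ip{x}{\xi}),\qquad V(\tau,x)=\frac{W(\tau,x)}{G_0(\tau)}.
\]
By \eqref{ode} we have $\cD W+\Delta W=0$ and $\cD G_0=0$ for $\tau>\tau_0$. Substituting $W=G_0V$ gives
\[
(\tau^2-1)\frac{\partial^2V}{\partial\tau^2}+\left(2(\tau^2-1)\frac{G_0'(\tau)}{G_0(\tau)}-(2p+d-3)\tau\right)\frac{\partial V}{\partial\tau}+\Delta V=0.
\]
This equation is elliptic on the connected manifold $(\tau_0,\infty)\times S^{d-1}$, since $\tau>1$ there, and it has no term of order zero.

On the boundary, $V(\tau_0,x)=F(\ip{x}{\xi})/G_0(\tau_0)\geq0$. As $\tau\rightarrow\infty$ we have $G_\ell(\tau)/G_0(\tau)\rightarrow0$ for each $\ell\geq1$, so $V$ tends uniformly to $f_0/G_0(\tau_0)>0$. If $V$ were negative somewhere, it would therefore attain a negative minimum at a point with $\tau>\tau_0$. Hopf's principle would then make $V$ a negative constant, which contradicts its limit at infinity. Hence $V\geq0$ and $W\geq0$.
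\end{proof}

\section{Averaged radial kernels}\label{kernels}

Lemma~\ref{maxprinciple} suggests attaching to a pair of points the ratios $G_\ell(\tau)/G_\ell(\tau_0)$ with $\tau\geq\tau_0$. These are too large. In degree zero the ratio exceeds one by an amount of first order in the difference of the radii, whereas the count in Section~\ref{lp} can only absorb an excess of second order. In this section we repair this by averaging over the denominator.

It is convenient to put $\tau=\cosh s$ with $s\geq0$, so that a point of length $r$ has $s=\vert\log r\vert$. Define
\[
g_\ell(s)=G_\ell(\cosh s),\qquad \rho(s)=\sinh^ps,
\]
and for $s>0$ let
\[
\alpha_\ell=\left(\frac{\rho}{g_\ell}\right)',\qquad\beta_\ell=\frac{g_\ell'}{\rho\,g_\ell^2}.
\]
Note that $\beta_p=0$. The function $\rho$ is chosen to grow fast enough for the next lemma and slowly enough for Lemma~\ref{degreezero}.

\begin{lem}\label{monotone}
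Let $\ell\neq p$. On $(0,\infty)$ we have $\alpha_\ell>0$, while $\beta_\ell>0$ if $\ell<p$ and $\beta_\ell<0$ if $\ell>p$. The quotient $\theta_\ell=\alpha_\ell/\vert\beta_\ell\vert$ is non-decreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
For $\tau=\cosh s>1$, consider the probability distribution which gives the exponent $n=p-\ell-2j$ the mass $c_{\ell,j}\tau^n/G_\ell(\tau)$. Its mean and variance are
\[
\mu=\frac{\tau G_\ell'(\tau)}{G_\ell(\tau)},\qquad v=\tau\frac{d\mu}{d\tau}\geq0.
\]
If $\ell<p$, the distribution is supported in $[0,p]$ and has positive mass at $p-\ell>0$. Thus $0<\mu\leq p$, and $n^2\leq pn$ on the support gives $v\leq\mu(p-\mu)$. If $\ell>p$, all exponents are negative and $\mu<0$. In both cases
\begin{equation}\label{variance}
p-\mu\geq0\qquad\text{and}\qquad\frac v\mu\leq p-\mu.
\end{equation}
Let $\omega=\rho'/\rho=p\coth s$ and $\chi=g_\ell'/g_\ell=\mu\tanh s$. Then
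\[
\alpha_\ell=\frac{\rho}{g_\ell}(\omega-\chi),\qquad\beta_\ell=\frac{\chi}{\rho\,g_\ell},\qquad
\omega-\chi=\frac{p}{\sinh s\cosh s}+(p-\mu)\tanh s>0.
\]
This proves the statements about signs, and shows that $\theta_\ell=\rho^2(\omega-\chi)/\vert\chi\vert$. Differentiating in $s$,
\[
\frac{\theta_\ell'}{\theta_\ell}=2\omega+\frac{\omega'-\chi'}{\omega-\chi}-\frac{\chi'}{\chi}
=\frac{\omega}{\omega-\chi}\left[2(\omega-\chi)+\frac{\omega'}{\omega}-\frac{\chi'}{\chi}\right].
\]
Since $d\mu/ds=v\tanh s$, we have
\[
\frac{\omega'}{\omega}=-\frac1{\sinh s\cosh s},\qquad\frac{\chi'}{\chi}=\frac1{\sinh s\cosh s}+\frac v\mu\tanh s.
\]
The bracket therefore equals
\[
\frac{2(p-1)}{\sinh s\cosh s}+\left(2(p-\mu)-\frac v\mu\right)\tanh s,
\]
which is non-negative by \eqref{variance}.
\end{proof}

\begin{definition}
For $\ell\geq0$ and $s,s_0\geq0$, let
\begin{align}
E_\ell(s,s_0)&=\int_0^s\!\!\int_0^{s_0}\alpha_\ell\big(\min(u_1,u_2)\big)\,\beta_\ell\big(\max(u_1,u_2)\big)\,du_1\,du_2,\notag\\
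M_\ell(s,s_0)&=g_\ell(s)\,g_\ell(s_0)\left(\frac1{g_\ell(0)^2}-E_\ell(s,s_0)\right).\label{Mdef}
\end{align}
\end{definition}

Both kernels are symmetric in their arguments. The integrand has constant sign, so we may integrate in either order, and the next proof shows that the integral is finite. We first check that $M_\ell$ is an average of the ratios from Lemma~\ref{maxprinciple}.

\begin{lem}\label{average}
Let $s\geq s_0\geq0$. There is a probability measure $\nu$ on $[s_0,s]$, independent of $\ell$, such that
\begin{equation}\label{mixture}
M_\ell(s,s_0)=\int\frac{g_\ell(s)}{g_\ell(u)}\,d\nu(u)\qquad\text{for all }\ell\geq0.
\end{equation}
If $s_0=0$ then $\nu$ is the unit mass at $0$. If $s_0>0$ then $\nu$ has density $\rho(s_0)\rho'(u)/\rho(u)^2$ on $(s_0,s)$ together with a mass $\rho(s_0)/\rho(s)$ at $s$. In particular $M_\ell(s,s)=1$.
\end{lem}

\begin{proof}
We drop the subscript $\ell$. If $s_0=0$ then $E(s,0)=0$ and $M(s,0)=g(s)/g(0)$, as claimed. Suppose $s_0>0$. Since $\rho(0)=0$ we have $\int_0^u\alpha=\rho(u)/g(u)$. Splitting the domain of integration into the square $[0,s_0]^2$ and a rectangle, we get
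\[
E(s,s_0)=2\int_0^{s_0}\frac{g'}{g^3}+\frac{\rho(s_0)}{g(s_0)}\int_{s_0}^s\beta
=\frac1{g(0)^2}-\frac1{g(s_0)^2}+\frac{\rho(s_0)}{g(s_0)}\int_{s_0}^s\beta.
\]
Now $\beta=-\rho^{-1}\left(1/g\right)'$, so integration by parts yields
\[
M(s,s_0)=g(s)\left(\frac1{g(s_0)}+\rho(s_0)\int_{s_0}^s\frac1\rho\left(\frac1g\right)'\right)
=\frac{\rho(s_0)}{\rho(s)}+\int_{s_0}^s\frac{g(s)}{g(u)}\cdot\frac{\rho(s_0)\rho'(u)}{\rho(u)^2}\,du.
\]
This is \eqref{mixture}. The density is positive and has integral $1-\rho(s_0)/\rho(s)$, so $\nu$ is a probability measure.
\end{proof}

\begin{cor}\label{pointwise}
If the polynomial $F=\sum_\ell f_\ell Q_\ell$ is non-negative on $[-1,1]$, then so is $\sum_\ell f_\ell M_\ell(s,s_0)Q_\ell$ for all $s,s_0\geq0$.
\end{cor}

\begin{proof}
By symmetry assume $s\geq s_0$. Apply Lemma~\ref{maxprinciple} with $\tau=\cosh s$ and $\tau_0=\cosh u$, and integrate against $d\nu(u)$.
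\end{proof}

Equation \eqref{Mdef} expresses $M_\ell$ as a kernel of rank one plus a remainder. For $1\leq\ell\leq p$ the harmonic equations will remove the first part, and the following lemma gives the sign of the second.

\begin{lem}\label{signature}
Let $s_1,\dots,s_N\geq0$. The matrix $\left[E_\ell(s_i,s_j)\right]_{i,j}$ is positive semidefinite if $\ell\leq p$ and negative semidefinite if $\ell>p$.
\end{lem}

\begin{proof}
For $\ell=p$ the matrix is zero, so let $\ell\neq p$ and let $\varepsilon$ be the sign of $p-\ell$. By Lemma~\ref{monotone},
\[
\varepsilon\,\alpha_\ell\big(\min(u_1,u_2)\big)\,\beta_\ell\big(\max(u_1,u_2)\big)
=\vert\beta_\ell(u_1)\vert\,\vert\beta_\ell(u_2)\vert\,\min\big(\theta_\ell(u_1),\theta_\ell(u_2)\big).
\]
The minimum of two positive numbers is the length of the set of $h>0$ lying below both. Hence, by Tonelli's theorem,
\[
\varepsilon E_\ell(s_i,s_j)=\int_0^\infty\Phi_i(h)\Phi_j(h)\,dh,\qquad\text{where }\ 
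\Phi_i(h)=\int_{\{u\in(0,s_i)\,:\,\theta_\ell(u)>h\}}\vert\beta_\ell(u)\vert\,du.
\]
Since $E_\ell(s_i,s_i)$ is finite, each $\Phi_i$ lies in $L^2(0,\infty)$. Thus $\left[\varepsilon E_\ell(s_i,s_j)\right]_{i,j}$ is a Gram matrix.
\end{proof}

It remains to show that the averaging has made the term of degree zero small enough.

\begin{lem}\label{degreezero}
If $s>s_0\geq0$ then $M_0(s,s_0)<\cosh\big(p(s-s_0)\big)$. Consequently, for all $r,R>0$,
\begin{equation}\label{amgm}
r^pR^p\,M_0\big(\vert\log r\vert,\vert\log R\vert\big)\leq\frac{r^{2p}+R^{2p}}2,
\end{equation}
with equality only if $r=R$.
\end{lem}

\begin{proof}
Since $p\geq2$ we have $c_{0,1}>0$, so $G_0(\tau)/\tau^p$ is strictly decreasing. The measure $\nu$ of Lemma~\ref{average} has positive mass on $[s_0,s)$, and therefore
\[
M_0(s,s_0)<\int\frac{\cosh^ps}{\cosh^pu}\,d\nu(u).
\]
If $s_0=0$, the right side is $\cosh^ps$, which is at most $\cosh(ps)$ by convexity of the $p^{\text{th}}$ power. Now fix $s_0>0$ and regard the right side as a function of $s\geq s_0$, namely
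\[
A(s)=\frac{\rho(s_0)}{\rho(s)}+\cosh^ps\int_{s_0}^s\frac{\rho(s_0)\rho'(u)}{\rho(u)^2\cosh^pu}\,du.
\]
Then $A(s_0)=1$ and
\[
A'(s)=p\tanh s\left(A(s)-\frac{\rho(s_0)}{\rho(s)}\right).
\]
Write $\delta=s-s_0$ and $B(s)=\cosh(p\delta)$. Then $B(s_0)=1$, and the subtraction formula for $\sinh$ gives
\[
B'(s)=p\tanh s\left(B(s)-\frac{\sinh(s-p\delta)}{\sinh s}\right).
\]
We claim that
\[
\frac{\sinh(s-p\delta)}{\sinh s}\leq\left(\frac{\sinh(s-\delta)}{\sinh s}\right)^p=\frac{\rho(s_0)}{\rho(s)}.
\]
This is clear if $s-p\delta\leq0$. Otherwise it follows from the concavity of $\log\sinh$ on $(0,\infty)$, because $s-\delta=\frac1p(s-p\delta)+\frac{p-1}ps$. Thus $(B-A)'\geq p\tanh s\,(B-A)$, which means that $(B-A)/\cosh^ps$ is non-decreasing. It vanishes at $s_0$, so $A\leq B$ and the first statement follows.

For the second, note that the right side of \eqref{amgm} equals $r^pR^p\cosh\big(p(\log r-\log R)\big)$, and that
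\[
\big\vert\,\vert\log r\vert-\vert\log R\vert\,\big\vert\leq\vert\log r-\log R\vert.
\]
So the first statement gives strict inequality whenever $\vert\log r\vert\neq\vert\log R\vert$. In the remaining case the value of $M_0$ is $1$, and \eqref{amgm} reads $(r^p-R^p)^2\geq0$.
\end{proof}

\section{The linear programming bound}\label{lp}

We can now prove the general bound. As in \cite{DGS}, we estimate one double sum in two ways: from below by its diagonal, and from above by its term of degree zero.

\generalbound

\begin{proof}
Write $a_i=r_i\xi_i$ with $r_i>0$ and $\xi_i\in S^{d-1}$, and put $s_i=\vert\log r_i\vert$. For $\ell\geq0$ let
\[
T_\ell=\sum_{i,j=1}^Nr_i^pr_j^p\,M_\ell(s_i,s_j)\,Q_\ell(\ip{\xi_i}{\xi_j}).
\]
By Corollary~\ref{pointwise}, each pair $(i,j)$ makes a non-negative contribution to $\sum_\ell f_\ell T_\ell$. Since $M_\ell(s_i,s_i)=1$, the pair $(i,i)$ contributes $r_i^{2p}F(1)$. Hence
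\begin{equation}\label{lower}
\sum_\ell f_\ell T_\ell\geq F(1)\sum_ir_i^{2p}.
\end{equation}

Next fix $\ell\geq1$ and set $\vz_i=r_i^p\,g_\ell(s_i)\,\vy_\ell(\xi_i)$. By \eqref{addition} and \eqref{Mdef},
\[
T_\ell=\frac1{g_\ell(0)^2}\Big\vert\sum_i\vz_i\Big\vert^2-\sum_{i,j}E_\ell(s_i,s_j)\ip{\vz_i}{\vz_j}.
\]
Applying Lemma~\ref{signature} to each coordinate of the $\vz_i$, we see that the last sum is non-negative for $\ell\leq p$ and non-positive for $\ell>p$. For $\ell\leq p$ we also have $\sum_i\vz_i=0$ by Lemma~\ref{harmonic}. Thus $T_\ell\leq0$ for $1\leq\ell\leq p$ and $T_\ell\geq0$ for $\ell>p$. In either case $f_\ell T_\ell\leq0$. Using \eqref{amgm} for the remaining term, we obtain
\begin{equation}\label{upper}
\sum_\ell f_\ell T_\ell\leq f_0T_0\leq f_0\sum_{i,j}\frac{r_i^{2p}+r_j^{2p}}2=f_0N\sum_ir_i^{2p}.
\end{equation}
Together, \eqref{lower} and \eqref{upper} give $N\geq F(1)/f_0$.

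Suppose that equality holds. Then \eqref{amgm} is an equality for every pair $r_i,r_j$, so all the $r_i$ are equal. By Lemma~\ref{harmonic} the directions form a spherical $p$-design. Moreover every $M_\ell(s_i,s_j)$ now equals $1$, so equality in \eqref{lower} gives $F(\ip{\xi_i}{\xi_j})=0$ for $i\neq j$. Since $F(1)=Nf_0>0$, the points are distinct.
\end{proof}

\begin{remark}
The points must enter the distance sum with equal weights for the statement about equality to hold. Khandhawit \cite[Example 2.5]{Kh} gives $2d$ points at unequal radii for which a sum of sixth powers with positive weights is constant. We make no claim about the lower bound for weighted sums.
\end{remark}

\section{Tight designs and further bounds}\label{apps}

Theorem~\ref{main} asks more of $F$ than the bound for designs does, since it restricts the signs of $f_1,\dots,f_p$. In this section we check that three classical choices of test function meet this restriction. We start with the polynomials of Delsarte, Goethals and Seidel \cite{DGS}, which settle the conjecture.

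\fisherbound

\begin{proof}
If $p=2e$, let $C=\sum_{\ell=0}^em_\ell Q_\ell$ and $F=C^2$. By \eqref{orth} we have $f_0=\sum_{\ell=0}^em_\ell=C(1)$. Hence $F(1)/f_0=C(1)$, which equals $D(d,2e)$ by \eqref{dims}.

If $p=2e+1$, let $C=m_eQ_e+m_{e-2}Q_{e-2}+\cdots$ and $F(t)=(1+t)C(t)^2$. The polynomial $tC(t)^2$ is odd and so has average zero. Thus again $f_0=C(1)$, and $F(1)/f_0=2C(1)=D(d,2e+1)$.

In both cases $F$ has degree $p$ and is non-negative on $[-1,1]$. It is a product of polynomials with non-negative Gegenbauer coefficients, since $1+t=Q_0+Q_1$, so all its coefficients are non-negative by Theorem~\ref{schoenberg}. Theorem~\ref{main} now gives the bound, and shows that a list attaining it is a multiple of a $p$-design with $D(d,p)$ points. Conversely, any positive multiple of a tight $p$-design is $p$-constant by Lemma~\ref{harmonic}.
\end{proof}

The 600-cell is not a tight design, and it requires a polynomial of degree greater than $p$. The following is of the kind used by Andreev \cite{Andreev}.

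\begin{example}\label{sixhundred}
Let $d=4$ and $p=11$. Here $Q_\ell=U_\ell/(\ell+1)$, where the Chebyshev polynomials $U_\ell$ are given by $U_{-1}=0$, $U_0=1$ and $2tU_\ell=U_{\ell+1}+U_{\ell-1}$. Consider
\[
F(t)=(2+2t)(24-20t^2)\big(U_1(t)U_2(t)U_4(t)\big)^2,
\]
which is non-negative on $[-1,1]$ and has $F(1)=4\cdot4\cdot30^2=14400$. The recurrence gives
\[
(U_1U_2U_4)^2=10U_0+26U_2+33U_4+31U_6+23U_8+13U_{10}+5U_{12}+U_{14},
\]
and then
\begin{align*}
F={}&120U_0+209U_1+298U_2+326U_3+354U_4+331U_5+308U_6+256U_7+204U_8\\
&+144U_9+84U_{10}+42U_{11}-11U_{13}-22U_{14}-16U_{15}-10U_{16}-5U_{17}.
\end{align*}
The signs are those required by Theorem~\ref{main}, and $F(1)/f_0=120$.
\end{example}

Known uniqueness theorems now identify the extremal lists in the four cases tabulated in the introduction. The row for $E_8$ proves \cite[Conjecture 4.2]{Kh}.

\rigidity

\begin{proof}
Apply Theorem~\ref{main} with Example~\ref{sixhundred} for the first row. For the others apply Theorem~\ref{fisher}, noting that $D(8,7)=240$, $D(23,7)=4600$ and $D(24,11)=196560$. In each case we obtain the stated bound, and a list attaining it is a multiple of a spherical $p$-design with $N$ points. Boyvalenkov and Danev \cite{BoyDan} proved that the 600-cell is the only spherical $11$-design with $120$ points in $\bbR^4$, up to orthogonal transformations. Bannai and Sloane \cite{BS} proved the same uniqueness for the tight designs in the other three rows. Conversely, each of the four configurations is a multiple of a $p$-design, so it is $p$-constant by Lemma~\ref{harmonic}.
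\end{proof}

Finally we turn to Yudin's bound, which is the stronger one when $d\geq3$ is fixed and $p$ is large. The test function in the proof is the one from \cite{Yudin}.

\yudinbound

\begin{proof}
The number $\gamma$ lies between the two largest zeros of $Q_{p+1}$. Thus $q=-Q_{p+1}(\gamma)$ is positive and $Q_{p+1}$ increases on $[\gamma,1]$. Let $\psi$ be the indicator function of $[\gamma,1]$ and let $\varphi=(Q_{p+1}+q)\psi$, which is non-negative. Write
\[
\varphi_\ell=\int\varphi(\ip{x}{\xi})\,Q_\ell(\ip{x}{\xi})\,d\sigma(x),
\]
and define $\psi_\ell$ in the same way. On $(\gamma,1]$ we have $\cL\varphi=-\lambda_{p+1}(\varphi-q)$, and $\varphi(\gamma)=\varphi'(\gamma)=0$. Green's identity on the cap $\ip{x}{\xi}\geq\gamma$ therefore has no boundary terms, and it gives
\begin{equation}\label{green}
(\lambda_{p+1}-\lambda_\ell)\,\varphi_\ell=\lambda_{p+1}\,q\,\psi_\ell.
\end{equation}
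Define $F$ on $[-1,1]$ by
\[
F(\ip{\xi}{\eta})=\int\varphi(\ip{\xi}{x})\,\psi(\ip{x}{\eta})\,d\sigma(x)\geq0.
\]
Expanding both factors in $L^2(\sigma)$ and using \eqref{orth}, we find $F=\sum_\ell f_\ell Q_\ell$ with $f_\ell=m_\ell\varphi_\ell\psi_\ell$. The series $\sum_\ell\vert f_\ell\vert$ converges by Parseval's identity and the Cauchy--Schwarz inequality. By \eqref{green}, $f_\ell\geq0$ for $\ell\leq p$ and $f_\ell\leq0$ for $\ell>p$. Also $F(1)=\varphi_0$ and $f_0=\varphi_0\psi_0>0$, so $F(1)/f_0=1/\psi_0$ is the bound we want.

Since $F$ is not a polynomial, we truncate it. For each $n$ the polynomial
\[
F_n=\sum_{\ell\leq n}f_\ell Q_\ell+\sum_{\ell>n}\vert f_\ell\vert
\]
satisfies $F_n\geq F\geq0$ on $[-1,1]$, and so it meets the hypotheses of Theorem~\ref{main}. Letting $n\rightarrow\infty$ in the resulting bounds gives $N\geq F(1)/f_0$.
\end{proof}

\begin{example}
Let $d=3$, where Theorem~\ref{yudin} reads $N\geq2/(1-\gamma)$. As $p\rightarrow\infty$ we have $p\arccos\gamma\rightarrow j$, where $j=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$ \cite[Theorem 8.1.2]{Szego}. A $p$-constant list in $\bbR^3$ therefore has at least $\left(4/j^2-o(1)\right)p^2$ points, and $4/j^2>0.272$. The conjectured bound $D(3,p)$ is only $\left(\frac14+o(1)\right)p^2$.
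\end{example}

\begin{thebibliography}{99}

\bibitem{Andreev} N.~N. Andreev. A minimal design of order 11 on the 3-sphere. \emph{Math. Notes}, 67:417--424, 2000.

\bibitem{AAR} G.~E. Andrews, R.~Askey, and R.~Roy. \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{BD1} E.~Bannai and R.~M. Damerell. Tight spherical designs, I. \emph{J. Math. Soc. Japan}, 31:199--207, 1979.

\bibitem{BD2} E.~Bannai and R.~M. Damerell. Tight spherical designs, II. \emph{J. London Math. Soc. (2)}, 21:13--30, 1980.

\bibitem{BS} E.~Bannai and N.~J.~A. Sloane. Uniqueness of certain spherical codes. \emph{Canad. J. Math.}, 33:437--449, 1981.

\bibitem{BoyDan} P.~Boyvalenkov and D.~Danev. Uniqueness of the 120-point spherical 11-design in four dimensions. \emph{Arch. Math. (Basel)}, 77:360--368, 2001.

\bibitem{DGS} P.~Delsarte, J.~M. Goethals, and J.~J. Seidel. Spherical codes and designs. \emph{Geom. Dedicata}, 6:363--388, 1977.

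\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.

\bibitem{Kh} T.~Khandhawit. Constant distance potentials, cross-polytopes and tight spherical 5-designs. arXiv:2612.17520, 2026.

\bibitem{NR1} N.~Nikolov and R.~Rafailov. On the sum of powered distances to certain sets of points on the circle. \emph{Pacific J. Math.}, 253:157--168, 2011.

\bibitem{NR2} N.~Nikolov and R.~Rafailov. On extremums of sums of powered distances to a finite set of points. \emph{Geom. Dedicata}, 167:69--89, 2013.

\bibitem{Schoenberg} I.~J. Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.}, 9:96--108, 1942.

\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{Yudin} V.~A. Yudin. Lower bounds for spherical designs. \emph{Izv. Math.}, 61:673--683, 1997.

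\end{thebibliography}

\end{document}
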